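\documentclass[a4paper,11pt]{llncs}
\usepackage[a4paper,margin=2.0cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\G}{\mathbb G}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\inj}{inj}
\begin{document}
\title{Counting homomorphisms into finite generalized polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the number of homomorphisms from a fixed bipartite graph $H$ to the incidence graph of a finite generalized polygon. For every $H$ and every generalized quadrangle, hexagon or octagon of order $(s,t)$ with $s\ge t^2$, classical or not, we show that this number equals $1+O(1/t)$ times its expected value in the random bipartite graph with the same parts and density. In particular, these polygons have the same logarithmic limit as random graphs. This answers for them the question that Szegedy asked for projective planes of prime order. We also show that asymptotic equality fails when $s$ and $t$ have bounded ratio. The two results decide asymptotic equality for all known infinite families of thick quadrangles, hexagons and octagons, except for one family of Hermitian quadrangles and its dual. The main step is a proof that closed configurations have far fewer embeddings than degenerate images.
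\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple and bipartite, and their vertices are divided into \textbf{points} and \textbf{lines}. A (thick) \textbf{generalized $n$-gon of order $(s,t)$}, where $s,t\geq 2$, is a graph $\Gamma$ with the following properties.
\begin{enumerate}
\item[(G1)] Every line has $s+1$ neighbours and every point has $t+1$ neighbours.
\item[(G2)] $\Gamma$ has girth $2n$.
\item[(G3)] $\Gamma$ has diameter $n$.
\end{enumerate}
Interchanging points and lines gives the \textbf{dual} polygon, so we may assume $s\ge t$. For $n=3$ we get the incidence graphs of projective planes. For $n>3$, the theorem of Feit and Higman~\cite{FH} leaves only $n=4,6,8$.

A \textbf{homomorphism} from a graph $H$ to a graph $G$ maps points to points, lines to lines and edges to edges. An injective homomorphism is an \textbf{embedding}. We write $\hom(H,G)$ and $\inj(H,G)$ for the numbers of homomorphisms and embeddings, and $\varrho(H,G)$ for the probability that a random map taking points to points and lines to lines is a homomorphism. Following Szegedy~\cite{Sz}, a sequence of graphs $G_i$ is \textbf{log-convergent} if
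\[
h(H,G_i)=\frac{\log\varrho(H,G_i)}{\log\varrho(K_2,G_i)}
\]
converges for every $H$.

Generalized polygons were introduced by Tits~\cite{Tits}; see~\cite{PT,VM} for their theory. They are extremal graphs of their girth and have very small nontrivial eigenvalues, so it is natural to ask how closely they resemble random graphs. For dense graphs, Chung, Graham and Wilson~\cite{CGW} showed that an eigenvalue gap forces all homomorphism counts to be those of a random graph. In the sparse counting lemmas (see~\cite{CFZ}) the required gap grows with $H$, and a family of polygons cannot satisfy the requirement for all $H$.

Log-convergence compares sparse graphs through all $H$ at once. Szegedy~\cite{Sz} computed the limits of sparse random bipartite graphs and asked whether the planes $\mathrm{PG}(2,p)$ have such a limit. Borb\'enyi, Fekete, Hru\v{s}kov\'a and Lamaison~\cite{BFHL} recently confirmed this for the planes over all finite fields. Their proof uses the $2$-transitivity of the collineation group, and they ask whether one can do without the field structure~\cite[Question 19]{BFHL}. In this work we consider the corresponding problem for $n>3$, for which we know of no earlier result.

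We solve it for all polygons with $s\ge t^2$, using nothing but the axioms. This includes the flock quadrangles, the twisted triality hexagons and the Ree--Tits octagons, up to duality. Log-convergence only concerns the exponent of $\hom(H,\Gamma)$, and we obtain the leading coefficient as well. If $\G$ is the random graph with the same parts and density as $\Gamma$, then for every $H$
\begin{equation}\label{eq:goal}
\hom(H,\Gamma)=\bigl(1+O(1/t)\bigr)\,\Ex\hom(H,\G).
\end{equation}
We do not settle log-convergence for the orders with $t\le s<t^2$.

Section~\ref{sec:setup} fixes the notation and evaluates the right hand side of Eq.~\eqref{eq:goal}. Section~\ref{sec:prelim} introduces closed graphs, and Section~\ref{sec:closed} bounds the number of their embeddings. Section~\ref{sec:count} contains the proof of Eq.~\eqref{eq:goal} (Theorem~\ref{thm:main}) and the logarithmic limits (Corollary~\ref{cor:log}). In Section~\ref{sec:conclusion} we show that Eq.~\eqref{eq:goal} is false for bounded $s/t$ and go through the known families.

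\section{The setup}\label{sec:setup}

\begin{notation}
\begin{itemize}
\item[]
\item $\Gamma$ is a generalized $n$-gon of order $(s,t)$, where $n=2k+2$ and $k\in\{1,2,3\}$. Until the end of Section~\ref{sec:count} we assume $s\ge t^2$.
\item We set $Q=(st)^k$, so that $Q\ge t^{3k}$, and $\theta=1+st+\dots+(st)^k$.
\item $P(H)$, $L(H)$, $V(H)$ and $E(H)$ are the numbers of points, lines, vertices and edges of $H$.
\item We abbreviate $\inj(H)=\inj(H,\Gamma)$.
\item Implied constants depend only on the graph that is being mapped, and never on $\Gamma$.
\end{itemize}
\end{notation}

The polygon $\Gamma$ has $(s+1)\theta$ points and $(t+1)\theta$ lines~\cite[Chapter 1]{VM}, so its edge density is $1/\theta$. Besides these numbers and (G1), we use two immediate consequences of (G2) and (G3).
\begin{enumerate}
\item[(F1)] Two vertices of $\Gamma$ are joined by at most one path of length at most $2k+1$.
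\item[(F2)] A point and a line of $\Gamma$ are joined by a path of length at most $2k+1$.
\end{enumerate}

By a \textbf{partition} of $H$ we mean a partition of its vertices in which no class contains both a point and a line. The \textbf{quotient} $H/\pi$ is obtained by identifying the vertices of each class of $\pi$ and merging parallel edges. Sorting homomorphisms by their fibres gives, for every graph $G$,
\begin{equation}\label{eq:hominj}
\hom(H,G)=\sum_\pi\inj(H/\pi,G).
\end{equation}
We define the \textbf{weight} and the \textbf{total weight} of $H$ by
\[
w(H)=s^{P(H)}\,t^{L(H)}\,Q^{V(H)-E(H)},\qquad W(H)=\sum_\pi w(H/\pi).
\]

Let $\G$ be the random graph on the points and lines of $\Gamma$ in which each point is joined to each line independently with probability $1/\theta$.

\begin{proposition}\label{prop:random}
For every graph $H$ we have $\Ex\hom(H,\G)=(1+O(1/t))\,W(H)$.
\end{proposition}
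\begin{proof}
For any graph $F$, there are $(1+O(1/t))(sQ)^{P(F)}(tQ)^{L(F)}$ injective maps from $F$ to $\G$ that respect points and lines. Each of them is a homomorphism with probability $\theta^{-E(F)}=(1+O(1/t))Q^{-E(F)}$. Hence $\Ex\inj(F,\G)=(1+O(1/t))w(F)$, and we apply Eq.~\eqref{eq:hominj}.
\qed
\end{proof}

The number $\inj(H)$ need not be close to $w(H)$. It vanishes if $H$ has a short cycle, and in general it depends on the configuration theorems that hold in $\Gamma$. We will show that the difference is always small compared to $W(H)$.

\section{Graph theoretic preliminaries}\label{sec:prelim}

We begin with two ways of bounding the total weight from below.

\begin{lemma}\label{lem:weights}
Let $H$ be a graph.
\begin{enumerate}[(a)]
\item If $H'$ is a quotient of $H$, then $W(H)\ge W(H')$.
\item If $K$ is a subgraph of $H$, then $W(H)/w(H)\ge W(K)/w(K)$.
\end{enumerate}
\end{lemma}
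\begin{proof}
The partitions of $H/\pi$ correspond to the partitions of $H$ that are coarser than $\pi$, which gives (a). For (b), extend a partition $\pi$ of $K$ to $H$ by singletons. Passing to the quotient removes the same numbers of points and lines from $H$ as from $K$, and
\[
E(H/\pi)\le E(K/\pi)+E(H)-E(K).
\]
Thus $w(H/\pi)/w(H)\ge w(K/\pi)/w(K)$, and we sum over $\pi$.
\qed
\end{proof}

Let $K$ be connected with at least one edge. Identifying all lines of $K$ gives a star, which we denote by $K^*$. Its weight is
\begin{equation}\label{eq:star}
w(K^*)=s^{P(K)}\,t\,Q.
\end{equation}

We call a graph \textbf{admissible} if it has no cycle of length less than $4k+4$. A \textbf{chain} in $H$ is a path on $2k$ vertices that all have degree $2$ in $H$. A nonempty graph is \textbf{closed} if it is admissible, has minimum degree at least $2$, and has no chain. The separation of a configuration into a closed part and a freely constructible part goes back to Hall's work on free planes~\cite{Hall}. For $s=t$, the number $\log_t w(H)$ is the predimension used by Tent~\cite{Tent}.

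Let $F$ be a connected graph of minimum degree at least $2$ that is not a cycle. Its edges are partitioned into \textbf{threads}, i.e.\ paths whose ends have degree at least $3$ and whose inner vertices have degree $2$. We allow the two ends to coincide, and then call the thread a \textbf{loop}. An admissible cycle contains a chain. So a connected admissible graph of minimum degree at least $2$ is closed if and only if it is not a cycle and all its threads have length at most $2k$.

\begin{lemma}\label{lem:light}
If $H$ is closed or not admissible, then $w(H)\le W(H)/t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:weights}(b), it is enough to find a connected subgraph $K$ with $w(K^*)\ge t\,w(K)$.

If $H$ is not admissible, let $K$ be a cycle of length $2j\le 4k+2$. Then $w(K)=(st)^j$ and
\[
w(K^*)/w(K)=Q\,t^{1-j}\ge t^{3k-2k}\ge t.
\]

If $H$ is closed, let $K$ be a component, with $e$ threads and $v$ vertices of degree at least $3$. Then $e-v=E(K)-V(K)$ and $2e\ge 3v$, so $e\le 3(E(K)-V(K))$. Every line has degree at least $2$ and every thread has length at most $2k$. Hence
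\[
L(K)\le E(K)/2\le ke\le 3k\,(E(K)-V(K)).
\]
Since $Q\ge t^{3k}$, we get $w(K)\le s^{P(K)}$, and Eq.~\eqref{eq:star} finishes the proof.
\qed
\end{proof}

For quadrangles we also need the existence of the so-called $st$-numberings of Lempel, Even and Cederbaum.

\begin{lemma}[{\cite{LEC}}]\label{lem:order}
Let $B$ be a $2$-connected graph and $rr'$ an edge of $B$. The vertices of $B$ can be ordered so that $r$ is first, $r'$ is last, and every other vertex has both an earlier and a later neighbour.
\end{lemma}

\section{Bounding the embeddings of closed graphs}\label{sec:closed}

Our aim is the analogue of Lemma~\ref{lem:light} with $\inj(H)$ in place of $w(H)$. The cases $k=1$ and $k\ge2$ need different arguments.

For quadrangles we place the points one at a time, once in a suitable order and once in the reverse order. A point that has many possible images in one order has few in the other.

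\begin{proposition}\label{prop:quad}
Let $k=1$ and let $H$ be closed. Let $B$ be a $2$-connected subgraph of $H$ and $r$ a vertex of $B$, such that every vertex of $B$ other than $r$ has the same degree in $B$ as in $H$. Then the number of embeddings of $B$ in $\Gamma$ with a prescribed image of $r$ is
\[
O\bigl(s^{P(B)-1}\bigr)\ \text{ if $r$ is a point,}\qquad O\bigl(s^{P(B)}/t\bigr)\ \text{ if $r$ is a line.}
\]
\end{proposition}
\begin{proof}
Every line of $B$ has at least two points, so by (F1) an embedding is determined by the images of the points. Order $B$ by Lemma~\ref{lem:order}, where $r'$ is any neighbour of $r$ in $B$. In the \emph{forward run} we place the points other than $r$ in this order, and in the \emph{backward run} we place them in the reverse order. In both runs $r$ is placed at the very beginning.

Consider the moment at which a point $v\neq r$ is placed. Call a line through $v$ \emph{active} if it equals $r$ or contains a point that is already placed. Call it \emph{fixed} if it equals $r$ or contains two such points. The image of a fixed line is known.

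In each run $v$ lies on an active line. Indeed, by Lemma~\ref{lem:order} there is a decreasing path from $v$ to $r$, and there is an increasing path from $v$ to $r'$, which we continue by the edge $r'r$. The line that follows $v$ on the first path is active in the forward run. The line that follows $v$ on the second path is active in the backward run.

Given the images of the vertices placed so far, $v$ has $O(c)$ possible images, where
\[
c=\begin{cases}
st & \text{if $v$ is on exactly one active line, and it is not fixed,}\\
s & \text{if $v$ is on exactly one active line, and it is fixed,}\\
t & \text{if $v$ is on at least two active lines, and none is fixed,}\\
1 & \text{if $v$ is on at least two active lines, and at least one is fixed.}
\end{cases}
\]
The first two cases follow from (G1). In the third case $v$ lies on a path of length $4$ between two placed points. There are $t+1$ choices for the first line of this path, and the rest is determined by (F1). In the fourth case $v$ lies on a path of length at most $3$ between two vertices with known images, and (F1) applies again.

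Let $c_+(v)$ and $c_-(v)$ be the values of $c$ in the two runs. We claim that
\begin{equation}\label{eq:product}
c_+(v)\,c_-(v)\le s^2 .
\end{equation}
This is clear unless one factor is $st$. By symmetry, let $c_+(v)=st$, and let $\ell$ be the active line of the forward run. Then no line through $v$ equals $r$. On every line through $v$ other than $\ell$, all further points come after $v$, so these lines are active in the backward run.

If $v$ has degree at least $3$, this gives $c_-(v)\le t$, and the product is at most $st^2\le s^2$. Now let $v$ have degree $2$, with lines $\ell$ and $\ell'$. As $H$ has no chain, both lines have degree at least $3$ in $H$, and hence in $B$. Therefore $\ell'$ is fixed in the backward run. Only one of the further points of $\ell$ is placed before $v$ in the forward run, so another one comes after $v$, and $\ell$ is active in the backward run. Thus $c_-(v)=1$, which proves Eq.~\eqref{eq:product}.

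Up to a constant, the number of embeddings is at most $\prod_v c_+(v)$ and at most $\prod_v c_-(v)$. It is therefore at most their geometric mean. If $r$ is a point, Eq.~\eqref{eq:product} gives the bound $O(s^{P(B)-1})$.

If $r$ is a line, let $v$ be a point of $B$ on $r$. Then $c_\pm(v)\le s$. A second line through $v$ contains a further point, so it is active in one of the runs, and in this run $c=1$. Hence $c_+(v)c_-(v)\le s$, and the geometric mean is at most $s^{P(B)-1/2}\le s^{P(B)}/t$.
\qed
\end{proof}

For hexagons and octagons we delete threads one at a time. Graphs that are not closed appear along the way, so we prove a more general statement. Set
\[
\iota(F)=\inj(F)/s^{P(F)},\qquad \varphi(d)=\max\{d/2-k,\,0\}.
\]
For a connected admissible graph $F$ of minimum degree at least $2$, define
\[
\Phi(F)=\begin{cases}
2 & \text{if $F$ is closed,}\\
E(F)/2 & \text{if $F$ is a cycle,}\\
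\sum_T\varphi(E(T)) & \text{otherwise,}
\end{cases}
\]
where $T$ runs over the threads of $F$.

\begin{proposition}\label{prop:hex}
Let $k\ge2$, and let $F$ be a connected admissible graph of minimum degree at least $2$. Then $\iota(F)=O(t^{\Phi(F)})$. In particular, $\inj(F)=O(s^{P(F)}t^2)$ if $F$ is closed.
\end{proposition}
\begin{proof}
We use induction on $E(F)$. We will repeatedly embed a path one vertex after the other. Each new point then has $O(s)$ possible images and each new line has $O(t)$. If the image of the final vertex is known in advance, the $2k$ vertices before it are determined by (F1). These are $k$ points and $k$ lines, so we save a factor $Q$.

\medskip\noindent\emph{Case 1: $F$ is a cycle.} A first point has $O(sQ)$ possible images. Going around the cycle, we find $\inj(F)=O((st)^{E(F)/2})$, as required.

\medskip\noindent\emph{Case 2: $F$ has a thread $T$ of length at least $2k+1$.} Suppose first that $T$ is not a loop at a vertex of degree $3$. Then we delete the edges and inner vertices of $T$, and set $j=2$. If $T$ is a loop at a vertex $x$ of degree $3$, the third edge at $x$ lies on a thread $T'$ that ends at a vertex $y\neq x$. Then we delete all of $T\cup T'$ except for $y$, and set $j=1$.

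In both cases we have deleted $3-j$ threads. The remaining graph $F'$ has minimum degree at least $2$. At most $j$ of its vertices have lost an edge, and we call these vertices \emph{exposed}.

Let $d$ be the number of deleted edges. All edges at a deleted line are deleted, so at most $d/2$ lines are deleted. We extend an embedding of $F'$ along $T$, or along $T'$ and then $T$. This gives
\[
\iota(F)=O\bigl(t^{d/2}/Q\bigr)\,\iota(F')=O\bigl(t^{d/2-3k}\bigr)\,\iota(F').
\]
Let $\Phi_0$ be the contribution of the deleted threads to $\Phi(F)$. Then $\Phi_0\ge d/2-(3-j)k$, so
\begin{equation}\label{eq:delete}
\iota(F)=O\bigl(t^{\Phi_0-jk}\bigr)\,\iota(F').
\end{equation}

Let $C$ be a component of $F'$. It contains $j_C\ge1$ exposed vertices, because $F$ is connected. Let $\Phi_C$ be the contribution to $\Phi(F)$ of the threads of $F$ that lie in $C$. We claim that
\begin{equation}\label{eq:component}
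\Phi(C)\le\Phi_C+j_Ck .
\end{equation}
If $C$ is closed, this holds because $k\ge2$. Otherwise, consider one after the other the exposed vertices of $C$ whose degree has dropped to $2$. Each of them either joins two threads into one, or turns a loop into a cycle. We have
\[
\varphi(d_1+d_2)\le\varphi(d_1)+\varphi(d_2)+k\qquad\text{and}\qquad d_1/2\le\varphi(d_1)+k,
\]
so each such vertex adds at most $k$. This proves Eq.~\eqref{eq:component}.

Now $\iota(F')\le\prod_C\iota(C)$ and $\sum_Cj_C\le j$. The induction hypothesis and Eqs.~\eqref{eq:delete} and~\eqref{eq:component} give $\iota(F)=O(t^{\Phi(F)})$.

\medskip\noindent\emph{Case 3: $F$ is closed.} Let $d\le2k$ be the largest length of a thread. Since $F$ is admissible, it has no loop and no two threads with the same ends.

Let $F'$ arise by deleting the edges and inner vertices of a thread $T$ with $p$ inner points. By (F1),
\begin{equation}\label{eq:short}
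\iota(F)\le s^{-p}\,\iota(F')\le t^{-2p}\,\iota(F').
\end{equation}
The graph $F'$ has minimum degree at least $2$. If an end of $T$ has degree $3$ in $F$, the two other threads at this end lead to vertices outside $T$. They therefore form a thread of $F'$, of length at most $2d$. All other threads of $F'$ are threads of $F$, and no component of $F'$ is a cycle.

If $d\le k$, we choose a thread $T$ that lies on a cycle. Then $F'$ is connected and closed, and $\iota(F)\le\iota(F')=O(t^2)$.

If $d>k$, we choose $T$ of length $d$. Then $d\geq3$, so $p\ge1$ and $2p\ge d-2$. Each component $C$ of $F'$ contains $j_C\in\{1,2\}$ ends of $T$, and $\Phi(C)\le j_C\max\{d-k,2\}$. By the induction hypothesis and Eq.~\eqref{eq:short}, we have $\iota(F)=O(t^{e})$ with
\[
e=2\max\{d-k,2\}-2p\le\max\{d-2k+2,\,2\}=2 .
\]
This completes the induction.
\qed
\end{proof}

\section{Counting the homomorphisms}\label{sec:count}

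We can now compare $\inj(H)$ with $w(H)$ for an arbitrary graph.

\begin{theorem}\label{thm:inj}
For every graph $H$ we have $\inj(H)=w(H)+O(W(H)/t)$.
\end{theorem}
\begin{proof}
We use induction on $V(H)$. The empty graph has $\inj(H)=w(H)=1$. If $H$ is not admissible, then $\inj(H)=0$ and Lemma~\ref{lem:light} applies. So let $H$ be nonempty and admissible. Note that the induction hypothesis implies $\inj(H_0)=O(W(H_0))$ for every graph $H_0$ with fewer vertices.

\medskip\noindent\emph{Case 1: $H$ has a vertex $v$ of degree at most $1$.} Set $H_0=H-v$ and $\lambda=w(H)/w(H_0)$. Then $\lambda$ is $sQ$ or $tQ$ for an isolated point or line, and $s$ or $t$ for a point or line of degree $1$. In each case every embedding of $H_0$ has $(1+O(1/t))\lambda$ extensions to an embedding of $H$. Hence
\[
\inj(H)=\lambda\,w(H_0)+O(\lambda\,W(H_0)/t),
\]
and $\lambda W(H_0)\le W(H)$ by Lemma~\ref{lem:weights}(b).

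\medskip\noindent\emph{Case 2: $H$ has a chain.} As $H$ is admissible, the chain consists of the inner vertices of a path of length $2k+1$ from a point $x$ to a line $y$. Let $H_0$ arise by deleting the chain. Then $w(H_0)=w(H)$, and $W(H_0)\le W(H)$ by Lemma~\ref{lem:weights}(b). Thus $\inj(H_0)=w(H)+O(W(H)/t)$.

Let $f$ be an embedding of $H_0$. By (F1) and (F2) there is exactly one path $R$ of length at most $2k+1$ from $f(x)$ to $f(y)$. If $R$ has $2k$ inner vertices outside $f(H_0)$, then $f$ extends to exactly one embedding of $H$. Otherwise $f$ does not extend, and we call it \emph{bad}. It remains to show that there are $O(W(H)/t)$ bad embeddings.

For a bad $f$, the union of $f(H_0)$ and $R$ is an embedded copy of a graph $H_1\supseteq H_0$ with $V(H_1)<V(H)$. There are $O(1)$ possibilities for $H_1$, so it is enough to prove $\inj(H_1)=O(W(H)/t)$ for each of them.

First, $H_1$ is a quotient of $H$. To see this, map the path through the chain to the walk that follows $R$ and then goes back and forth along the last edge of $R$ until it has length $2k+1$. Hence $W(H_1)\le W(H)$ by Lemma~\ref{lem:weights}(a).

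Second, cut $R$ at its vertices in $f(H_0)$. Each piece is either the image of an edge of $H_0$, or a new path with $p$ inner points and $l$ inner lines, where $p,l\le k$ and $p+l<2k$. Adding a new path multiplies the weight by $s^pt^l/Q\le1/t$. At least one piece is new, since otherwise $H_0$ would contain a path of length at most $2k+1$ from $x$ to $y$, and $H$ would not be admissible. Hence $w(H_1)\le w(H)/t$.

The induction hypothesis now gives $\inj(H_1)=O(W(H)/t)$.

\medskip\noindent\emph{Case 3: $H$ is closed.} By Lemma~\ref{lem:light} we have to prove $\inj(H)=O(W(H)/t)$.

If $k\ge2$, let $B$ be a component of $H$, and let $H_0$ consist of the other components. If $k=1$, let $B$ be an end block of a component of $H$. It is $2$-connected because $H$ has minimum degree at least $2$. Let $r$ be the cut vertex in $B$, or any vertex of $B$ if there is none, and let $H_0$ arise from $H$ by deleting the vertices of $B$ other than $r$.

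Let $H'$ be the quotient of $H$ in which all lines of $B$ are identified. It contains $H_0$ as a subgraph. By Eq.~\eqref{eq:star},
\[
\lambda:=\frac{w(H')}{w(H_0)}=\begin{cases}
s^{P(B)}\,t\,Q & \text{if } k\ge2,\\
s^{P(B)-1}\,t & \text{if $k=1$ and $r$ is a point,}\\
s^{P(B)} & \text{if $k=1$ and $r$ is a line.}
\end{cases}
\]
By Propositions~\ref{prop:quad} and~\ref{prop:hex}, every embedding of $H_0$ has $O(\lambda/t)$ extensions to an embedding of $H$. Therefore $\inj(H)=O(\lambda W(H_0)/t)$. Finally, Lemma~\ref{lem:weights} gives $\lambda W(H_0)\le W(H')\le W(H)$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a generalized quadrangle, hexagon or octagon of order $(s,t)$ with $s\ge t^2$. For every bipartite graph $H$ we have, as $t\to\infty$,
\[
\hom(H,\Gamma)=\bigl(1+O(1/t)\bigr)\,W(H)=\bigl(1+O(1/t)\bigr)\,\Ex\hom(H,\G).
\]
The implied constants depend only on $H$.
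\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:inj} to each term of Eq.~\eqref{eq:hominj}. The main terms add up to $W(H)$. By Lemma~\ref{lem:weights}(a), the errors add up to $O(W(H)/t)$. The second equality is Proposition~\ref{prop:random}.
\qed
\end{proof}

\begin{corollary}\label{cor:log}
Fix $k$, and let $\Gamma_i$ be generalized $(2k+2)$-gons of orders $(s_i,t_i)$ with $s_i\ge t_i^2$, $t_i\to\infty$ and $\log s_i/\log t_i\to\gamma$. Set
\[
a=1+\frac{\gamma}{k(\gamma+1)},\qquad b=1+\frac{1}{k(\gamma+1)}.
\]
Then the sequence $\Gamma_i$ is log-convergent, and for every $H$
\[
\lim_{i\to\infty}h(H,\Gamma_i)=\min_\pi\Bigl(E(H/\pi)+a\bigl(P(H)-P(H/\pi)\bigr)+b\bigl(L(H)-L(H/\pi)\bigr)\Bigr).
\]
\end{corollary}
\begin{proof}
The polygon $\Gamma_i$ has $Q^{a+o(1)}$ points and $Q^{b+o(1)}$ lines, and $\varrho(K_2,\Gamma_i)=Q^{-1+o(1)}$. For every graph $F$ we have $w(F)=Q^{aP(F)+bL(F)-E(F)+o(1)}$. By Theorem~\ref{thm:main}, $\hom(H,\Gamma_i)$ is within a constant factor of $\max_\pi w(H/\pi)$ for large $i$. Now take logarithms.
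\qed
\end{proof}

This minimum is Szegedy's limit $R(\beta,\alpha)$ of random bipartite graphs~\cite{Sz}, with $\alpha=a/(a+b)$ and $\beta=1-1/(a+b)$.

\begin{remark}
If $s=t^\gamma$ for an integer $\gamma\ge2$, all weights are powers of $t$. Theorem~\ref{thm:main} then reads
\[
\hom(H,\Gamma)=c\,t^e+O(t^{e-1}),
\]
where $t^e$ is the largest weight of a quotient of $H$ and $c$ is the number of partitions that attain it.

For example, let $\Gamma$ be a quadrangle of order $(t^2,t)$ and let $H$ be the $8$-cycle. The largest weight is $t^{12}$, and it is attained by $H$ and $H^*$. So $\hom(H,\Gamma)=2t^{12}+O(t^{11})$, in agreement with the spectrum of $\Gamma$.
\end{remark}

\section{Comparison with polygons of other orders and conclusion}\label{sec:conclusion}

Some imbalance between $s$ and $t$ is necessary for Theorem~\ref{thm:main}. Without it, the absence of short cycles changes the leading coefficient.

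\begin{proposition}\label{prop:balanced}
Let $A\ge1$, and let $H$ be the cycle of length $4k+2$. There is an $\varepsilon>0$ such that
\[
\hom(H,\Gamma)\le(1-\varepsilon)\,\Ex\hom(H,\G)
\]
for all generalized $(2k+2)$-gons $\Gamma$ of order $(s,t)$ with $t\le s\le At$ and $t$ sufficiently large.
\end{proposition}
\begin{proof}
A quotient of $H$ has at most $4k+2$ edges, so it embeds in $\Gamma$ only if it is a tree. For a tree $T$ we have $\inj(T)=(1+O(1/t))w(T)$. Hence $\hom(H,\Gamma)=(1+O(1/t))W_0$, where $W_0$ is the part of $W(H)$ that comes from trees.

A closed walk in a tree uses each of its edges at least twice. So these trees have at most $2k+2$ vertices, and $W_0=O(s^{2k+2}Q)=O_A(t^{4k+2})$. On the other hand,
\[
W(H)\ge W_0+w(H)\ge W_0+t^{4k+2}.
\]
The claim follows from Proposition~\ref{prop:random}, whose proof only needs $s\ge t$.
\qed
\end{proof}

Up to duality, the known infinite families of thick generalized $n$-gons with $n>3$ have the following orders~\cite{PT,VM}.
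\begin{itemize}
\item Quadrangles of order $(q^2,q)$, hexagons of order $(q^3,q)$ and octagons of order $(q^2,q)$. Eq.~\eqref{eq:goal} holds for every $H$, and the logarithmic limits are $R(2/3,5/9)$, $R(3/5,11/20)$ and $R(4/7,11/21)$, respectively.
\item Quadrangles of order $(q,q)$ or $(q+1,q-1)$, and hexagons of order $(q,q)$. Eq.~\eqref{eq:goal} fails by Proposition~\ref{prop:balanced}. This failure is only by a constant factor, and we do not know whether these polygons log-converge to a random limit, as the field planes do~\cite{BFHL}.
\item The duals of the Hermitian quadrangles $H(4,q^2)$, of order $(q^3,q^2)$. This is the one known family for which we cannot decide Eq.~\eqref{eq:goal}.
\end{itemize}

The last family needs a different method. Take a connected cubic graph of large girth on $2j$ vertices, regard its vertices as points, and replace every edge by a path of length $2k$. The resulting graph $H$ is closed, and
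\[
w(H)=s^{P(H)}\,(t^2/s)^{jk}.
\]
If $s\le t^{2-\delta}$ for a fixed $\delta>0$, this exceeds $w(H^*)$ once $j$ is large. Thus $s\ge t^2$ is, in terms of exponents, exactly the range in which every connected closed graph is outweighed by its star $H^*$. Below this range one has to use other quotients, or count the embeddings of closed graphs asymptotically.

\end{document}
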